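\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Opt}{Opt}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title[Optimal strategies with tail-measurable payoffs]{Optimal Strategies in Stochastic Games\\ with Tail-Measurable Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which local interactions and which payoff ranges guarantee optimal strategies in all finite stochastic games with tail-measurable payoffs, and which guarantee subgame-perfect ones.
\end{abstract}

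\maketitle

\section*{Introduction}

We give a necessary and sufficient condition for optimal strategies to exist in all the finite stochastic games with tail-measurable payoffs that can be built from given local interactions. The players may move simultaneously. The condition bears on each interaction separately, and it is decidable. A second, strictly stronger condition characterizes the existence of subgame-perfect strategies.

Gimbert and Horn~\cite{GH08} obtained optimal strategies when information is perfect and the winning condition is prefix-independent, which is what they call a tail condition. These strategies can be chosen subgame-perfect~\cite{BBL23}. The closest result to ours is in the thesis of Bordais~\cite{Bor23}. It covers prefix-independent payoffs whose range has no infinite increasing sequence, under the sufficient condition that all interactions be finitely maximizable. Exact local conditions were introduced by Bordais, Bouyer and Le Roux for particular objectives, from reachability to parity, mostly for positional strategies~\cite{BBL22a,BBL22b,BBL24}. Strategies that are subgame-perfect up to an error $\epsilon>0$ exist for all bounded Borel payoffs~\cite{MY15,FS24}.

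Besides replacing the sufficient condition by an exact one, we drop prefix-independence, which is new already for perfect information. We only assume that the payoff is unaffected by changing finitely many vertices of the play, as in ``the target is visited at infinitely many prime dates''. Values then depend on the date, a difficulty pointed out by Flesch and Solan~\cite{FS23}. We show that this dependence is always periodic.

\section{Stochastic Games and Game Forms}

This section defines the games, their values, and the two local conditions. We write $\Delta(A)$ for the set of probability distributions on $A$ and $\|\cdot\|$ for the supremum norm.

\subsection{Game forms}
A \emph{form} is a tuple $F=(A,B,O,p)$. The finite nonempty sets $A$, $B$ and $O$ contain the actions of Max, the actions of Min and the outcomes, and $p(\cdot|a,b)\in\Delta(O)$ for all $a\in A$ and $b\in B$. The form has \emph{perfect information} if $|A|=1$ or $|B|=1$. For a \emph{valuation} $u\in\RR^O$ and mixed actions $x\in\Delta(A)$ and $y\in\Delta(B)$, let
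\[
\EE_{x,y}[u]=\sum_{a,b,o}x(a)y(b)p(o|a,b)u(o),
\qquad
\val_F(u)=\max_{x\in\Delta(A)}\min_{b\in B}\EE_{x,b}[u]\enspace.
\]
The map $\val_F$ is monotone and commutes with the addition of constants, so it is $1$-Lipschitz. The mixed actions that attain the maximum form a polytope $\Opt_F(u)$. An action $b$ is \emph{tight} for $u$ if $\EE_{x,b}[u]=\val_F(u)$ for every $x\in\Opt_F(u)$.

\subsection{Games, histories and strategies}
A \emph{game} consists of a finite set $V$ of vertices, a form $F_v$ with outcome set $V$ for each $v\in V$, and a Borel payoff $f:V^\omega\to[0,1]$. At vertex $v$ the players simultaneously choose actions in $F_v$, and the outcome is the next vertex. A \emph{winning condition} is a Borel set $W\subseteq V^\omega$, identified with its indicator function.

Let $\FF$ be a set of forms. A game is \emph{built on $\FF$} if each $F_v$ either has perfect information or is obtained from a form $(A,B,O,p)\in\FF$ by renaming its outcomes through some map $O\to V$. The games built on the empty set are the \emph{perfect-information games}.

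A \emph{history} at date $n$ is a sequence $v_0a_0b_0v_1\cdots v_n$ of vertices and actions. Its \emph{path} is $v_0\cdots v_n$; we allow every nonempty word on $V$ as a path. A \emph{strategy} maps each history to a mixed action at its last vertex, and it is \emph{pure} if it never randomizes. A history $h$ and strategies $\sigma$ for Max and $\tau$ for Min define a probability measure $\PP^{\sigma,\tau}_h$ on the plays that extend $h$, with expectation $\EE^{\sigma,\tau}_h$. The random path at date $n$ is denoted $H_n$.

\subsection{Values}
By the determinacy theorem of Martin~\cite{Mar98} and of Maitra and Sudderth~\cite{MS98}, each history has a value
\[
\val(h)=\sup_\sigma\inf_\tau\EE^{\sigma,\tau}_h[f]=\inf_\tau\sup_\sigma\EE^{\sigma,\tau}_h[f]\enspace.
\]
It depends only on the path of $h$. For a path $h$, let $F_h$ be the form at its last vertex, and let $u_h$ be the valuation $v\mapsto\val(hv)$. Conditioning on the next step gives
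\begin{equation}\label{eq:bellman}
\val(h)=\val_{F_h}(u_h)\enspace.
\end{equation}

\subsection{Optimal and subgame-perfect strategies}
A strategy $\sigma$ of Max is \emph{$\epsilon$-optimal from $h$} if $\EE^{\sigma,\tau}_h[f]\geq\val(h)-\epsilon$ for all $\tau$. It is \emph{optimal} if it is $0$-optimal from every initial vertex, and \emph{subgame-perfect} if it is $0$-optimal from every history. The definitions for Min are symmetric.

\begin{defi}
A payoff $f$ is \emph{tail-measurable} if $f(h\pi)=f(h'\pi)$ for all $\pi\in V^\omega$ and all words $h,h'\in V^*$ of the same length. It is \emph{prefix-independent} if this holds for words of arbitrary lengths.
\end{defi}

Our local conditions ask that the mixed actions optimal for a valuation suffice for nearby valuations as well, provided Max evaluates outcomes with a convex enough utility.

\begin{defi}\label{def:stable}
A form $F$ is \emph{stable at $u$} if there is $\lambda>0$ with the following property. For every valuation $u'$ with $\|u'-u\|\leq1/\lambda$, there is $x\in\Opt_F(u)$ such that
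\begin{equation}\label{eq:stable}
\EE_{x,b}\bigl[e^{\lambda u'}\bigr]\geq e^{\lambda\val_F(u')}
\end{equation}
for every $b\in B$. It is \emph{weakly stable at $u$} if the same holds with~\eqref{eq:stable} required only for the actions $b$ that are tight for $u$. A form is \emph{stable}, or \emph{weakly stable}, if it is so at every valuation.
\end{defi}

By Jensen's inequality, if $\lambda$ is suitable then so is every larger number, and every $x\in\Opt_F(u')$ satisfies~\eqref{eq:stable}. In particular all forms are stable at constant valuations. Both properties are preserved when $u$ is replaced by $\alpha u+\beta$ with $\alpha>0$, and when outcomes are renamed.

\section{Optimal strategies in games with tail-measurable payoffs}

We prove the following characterization.

\begin{thm}\label{theo:main}
Let $\FF$ be a set of forms and let $R\subseteq[0,1]$ have at least two elements. Consider the games built on $\FF$ whose payoff is tail-measurable and takes its values in $R$.
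\begin{enumerate}
\item Max has an optimal strategy in all these games if and only if every form in $\FF$ is weakly stable and $R$ contains no infinite strictly increasing sequence.
\item Max has a subgame-perfect strategy in all these games if and only if every form in $\FF$ is stable and $R$ contains no infinite strictly increasing sequence.
\end{enumerate}
Both equivalences also hold with prefix-independent payoffs in place of tail-measurable ones.
\end{thm}

The case $\FF=\emptyset$ already strengthens the theorem of~\cite{GH08}.

\begin{cor}\label{cor:perfect}
In a perfect-information game with a tail-measurable winning condition, each player has a pure subgame-perfect strategy that depends only on the path.
\end{cor}

Sections~\ref{sec:periodic} to~\ref{sec:construction} show that the conditions are sufficient, and Section~\ref{sec:counter} that the conditions on forms are necessary. Section~\ref{sec:forms} gives examples and a decision procedure.

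\subsection{Periodic values}\label{sec:periodic}

The first step is to show that a game with a tail-measurable payoff has finitely many values. We use the following result of nonlinear Perron--Frobenius theory. Convergence goes back to Weller, see~\cite[Theorem~4.1]{LN13}. The bound is due to Lemmens and Scheutzow~\cite{LS05}, see also~\cite[Section~4]{AGLN06}.

\begin{thm}\label{theo:orbits}
Let $\Phi:\RR^N\to\RR^N$ be monotone, commute with the addition of constants, and have a fixed point. Then every periodic point of $\Phi$ has period at most $\binom{N}{\lfloor N/2\rfloor}$. Moreover, for every $u$ there is a periodic point $\xi$, of period $q$ say, such that $\Phi^{kq}(u)\to\xi$ as $k\to\infty$.
\end{thm}

\begin{lem}\label{lem:periodic}
In a game with $N$ vertices and a tail-measurable payoff, there are vectors $\nu_n\in[0,1]^V$ such that $\val(v_0\cdots v_n)=\nu_n(v_n)$ for every path. The sequence $(\nu_n)_{n\geq0}$ is periodic, with period at most $M=\binom{N}{\lfloor N/2\rfloor}$.
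\end{lem}

\begin{proof}
Two paths with the same length and the same last vertex have the same continuation game, so the vectors $\nu_n$ are well defined. Let $\Phi(u)(v)=\val_{F_v}(u)$. Equation~\eqref{eq:bellman} reads
\[
\nu_n=\Phi(\nu_{n+1})\enspace.
\]
Since $\Phi(0)=0$, Theorem~\ref{theo:orbits} applies. Hence all orbits of $\Psi=\Phi^L$ converge, where $L=M!$. As $\Psi$ is $1$-Lipschitz, the continuous functions
\[
d_k(u)=\|\Psi^{k+1}(u)-\Psi^k(u)\|
\]
decrease pointwise to $0$. By Dini's theorem they do so uniformly on $[0,1]^V$. For every $n$ we have $\nu_n=\Psi^k(\nu_{n+kL})$, and therefore
\[
\|\Psi(\nu_n)-\nu_n\|=d_k(\nu_{n+kL})\xrightarrow[k\to\infty]{}0\enspace.
\]
So every $\nu_n$ is fixed by $\Psi$, and $\nu_n=\Psi(\nu_{n+L})=\nu_{n+L}$. Thus the sequence runs backwards through a periodic orbit of $\Phi$, which has at most $M$ points.
\end{proof}

\begin{rem}
The bound is attained, as the usual antichain example for Theorem~\ref{theo:orbits} shows. Let $N\geq2$, and list the subsets of $V$ of size $\lfloor N/2\rfloor$ as $T_k$, with $k$ taken modulo $M$. At vertex $v$, Max picks $k$ with $v\in T_k$, Min picks a function $j$ with $j(l)\in T_{l+1}$ for all $l$, and the play moves to $j(k)$. Max wins if $v_n\in T_n$ for all large $n$. If $v_n\in T_n$, he keeps this property by picking $k=n$. Otherwise Min keeps its negation by picking $j(l)\notin T_{n+1}$ for all $l\neq n$. So $\nu_n$ is the indicator function of $T_n$.
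\end{rem}

\subsection{Martin functions}

In~\cite{GH08}, Max monitors the quality of an $\epsilon$-optimal strategy while following it. Our strategy will use other mixed actions, so we need a quantity that bounds the payoff on every play and not only almost surely. Such a quantity comes from Martin's proof of determinacy~\cite{Mar98}, see also~\cite{FS24}. We include his argument in the form we need. For a function $D$ on paths, $D(g\,\cdot)$ denotes the valuation $v\mapsto D(gv)$.

\begin{lem}\label{lem:martin}
Let $h$ be a path and $\eta>0$. There is a function $D$ from the paths $g$ extending $h$ to $[0,1]$ such that:
\begin{enumerate}
\item[(a)] $D(h)\geq\val(h)-\eta$;
\item[(b)] $D(g)\leq\val_{F_g}(D(g\,\cdot))$;
\item[(c)] $\limsup_nD(v_0\cdots v_n)\leq f(v_0v_1\cdots)$ for every sequence $v_0v_1\cdots$ extending $h$;
\item[(d)] $D(g)\leq\val(g)$.
\end{enumerate}
\end{lem}

\begin{proof}
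Property (d) follows from (b) and (c): by playing in $\Opt_{F_g}(D(g\,\cdot))$ at each $g$, Max makes $D(H_n)$ a bounded submartingale whose limit is at most $f$.

Let $r=\val(h)-\eta<1$. If $r\leq0$, take $D=0$. Otherwise consider the following deterministic game between players I and II, which starts at position $(h,r)$. At position $(g,t)$, player~I picks a rational vector $\xi\in[0,1]^V$ with $\val_{F_g}(\xi)\geq t$. Player~II answers with a vertex $v$ such that $\xi(v)>0$, and the next position is $(gv,\xi(v))$. Both players always have a legal move. Player~I wins if the upper limit of the numbers $t$ is at most the payoff of the resulting sequence of vertices. This is a Borel game with countably many moves, so one player has a winning strategy~\cite{Mar75}.

Suppose it is player~I. Let $D(g)$ be the number $t$ reached when II spells out $g$ against this strategy, and let $D(g)=0$ if II cannot legally do so. Then (a), (b) and (c) hold.

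Suppose it is player~II. We build a function $T$ on the extensions of $h$, starting with $T(h)=r$, together with a strategy of Min. Each $g$ with $T(g)<1$ comes with a partial play that ends at $(g,T(g))$ and follows the strategy of~II. For such a $g$, let $\theta(v)$ be the infimum of $\xi(v)$ over the legal moves $\xi$ that II answers with $v$, where $\inf\emptyset=1$. Then
\[
\val_{F_g}(\theta)\leq T(g)\enspace.
\]
Otherwise there would be a legal move $\xi$ close to $\theta$ such that, for each $v$, either $\xi(v)=0$ or $\xi(v)<\theta(v)$. The answer of II to this move would contradict the definition of $\theta$.

At $g$, let Min play an optimal mixed action for the valuation $\theta$. If $\theta(v)=1$, set $T=1$ on $gv$ and all its extensions. If $\theta(v)<1$, extend the partial play by a move $\xi$ answered with $v$ such that
\[
\xi(v)<\min\{1,\ \theta(v)+\eta2^{-n-2}\},\qquad\text{where } n=|g|-|h|\enspace,
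\]
and set $T(gv)=\xi(v)$. Against every strategy of Max, the process $T+\eta2^{-n-1}$ is a bounded supermartingale. Moreover $f\leq\limsup T$ on every play, because either $T$ reaches $1$ or the associated play is won by~II. Hence $\val(h)\leq r+\eta/2$, a contradiction.
\end{proof}

\subsection{Construction of an optimal strategy}\label{sec:construction}

Max follows a Martin function, and takes a new one whenever it falls too far below the value. Resetting is the idea of~\cite{Cha07,GH08}, and treating each value separately is as in~\cite{BBL23}. Stability lets Max follow the Martin function using only mixed actions that preserve the value.

\begin{lem}\label{lem:stable}
Consider a game in which the set of values of paths is finite, and the range of $f$ contains no infinite strictly increasing sequence. If $F_h$ is stable at $u_h$ for every path $h$, then Max has a subgame-perfect strategy that depends only on the path.
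\end{lem}

\begin{proof}
There are finitely many pairs $(F_h,u_h)$, so a single $\lambda$ suits them all. By the hypothesis on the range of $f$, we can choose $0<\delta\leq1/\lambda$ such that, for every value $c$ of a path,
\begin{equation}\label{eq:gap}
f\geq c-\delta\quad\Longrightarrow\quad f\geq c\enspace.
\end{equation}

The strategy $\sigma$ proceeds in phases, the first of which starts at date $0$. Consider a phase that starts at the path $h$. Let $c=\val(h)$, and let $D$ be given by Lemma~\ref{lem:martin} for $h$ and $\eta=\delta/2$. The phase ends at the first extension $g$ of $h$ where one of the following events occurs:
\begin{itemize}
\item an \emph{exit}: $\val(g)\neq c$;
\item a \emph{deviation}: $\val(g)=c$ and $D(g)\leq c-\delta$.
\end{itemize}
The next phase then starts at $g$.

Let $\overline D=\max\{D,\val-\delta\}$, and let $g$ be a path at which the phase has not ended. By (d), the valuation $u'=\overline D(g\,\cdot)$ satisfies $\|u'-u_g\|\leq\delta$. By (b), $\val_{F_g}(u')\geq D(g)=\overline D(g)$. Stability therefore provides a mixed action $\sigma(g)\in\Opt_{F_g}(u_g)$ such that, for all $b$,
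\begin{equation}\label{eq:sub}
\EE_{\sigma(g),b}\bigl[e^{\lambda\overline D(g\,\cdot)}\bigr]\geq e^{\lambda\overline D(g)}\enspace.
\end{equation}
This defines $\sigma$.

Fix an initial history and a strategy of Min. By~\eqref{eq:sub}, the process $e^{\lambda\overline D(H_n)}$, stopped at the end of the phase, is a submartingale. It is at least $e^{\lambda(c-\delta/2)}$ at the start of the phase, it equals $e^{\lambda(c-\delta)}$ at a deviation, and it never exceeds $e^\lambda$. Let $\pi$ be the probability that the phase does not end with a deviation, given the history at its start. Then $e^{\lambda(c-\delta/2)}\leq e^{\lambda(c-\delta)}+\pi e^\lambda$, and hence
\begin{equation}\label{eq:rho}
\pi\geq\rho,\qquad\text{where }\rho=e^{-\lambda}\bigl(e^{-\lambda\delta/2}-e^{-\lambda\delta}\bigr)>0\enspace.
\end{equation}

Since $\sigma(g)\in\Opt_{F_g}(u_g)$ for all $g$, the process $\val(H_n)$ is a bounded submartingale by~\eqref{eq:bellman}. It takes finitely many values, so almost surely it is eventually constant and there are finitely many exits. By~\eqref{eq:rho}, the probability that the phases numbered $k+1,\dots,k+l$ all end with a deviation is at most $(1-\rho)^l$, provided they start after the initial history. Consequently there is almost surely a last phase.

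During the last phase $\val(H_n)=c$ and $D(H_n)>c-\delta$. Property (c) gives $f\geq c-\delta$, and~\eqref{eq:gap} gives $f\geq c$. Thus
\[
f\geq\lim_n\val(H_n)\quad\text{almost surely}\enspace.
\]
The expectation of the right-hand side is at least the value of the initial history, so $\sigma$ is subgame-perfect.
\end{proof}

For optimality alone, Max can treat an action that is not tight as a mistake of Min, and spend what he gains from it on an $\epsilon$-optimal strategy. A similar effect occurs in the co-B\"uchi games of~\cite{BBL22b}. This is the only place where Max needs to observe the actions of Min.

\begin{lem}\label{lem:weak}
Under the hypotheses of Lemma~\ref{lem:stable}, with weak stability in place of stability, Max has an optimal strategy.
\end{lem}

\begin{proof}
Define the phases, $\rho$ and $\sigma$ as before. Inequality~\eqref{eq:sub} now holds for the actions $b$ that are tight for $u_g$. For each other action $b$, some element of $\Opt_{F_g}(u_g)$ yields more than $\val(g)$ against $b$. Averaging, we get a single $x_g\in\Opt_{F_g}(u_g)$ that does so against all of them.

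Let $\epsilon_n=\rho2^{-n-2}$. As long as Min has played only tight actions, Max plays
\[
\sigma'(g)=(1-\epsilon_n)\sigma(g)+\epsilon_nx_g\in\Opt_{F_g}(u_g)
\]
at a path $g$ of date $n$. The first time Min plays an action $b$ that is not tight, the number
\[
\gamma=\EE_{\sigma'(g),b}[u_g]-\val(g)
\]
is positive. Max then \emph{switches} for good to a strategy that is $\gamma$-optimal from the resulting history.

Fix an initial vertex and a strategy of Min. Let $Y_n=\val(H_n)$ before the switch. If the switch leads to the path $gv$, let $Y_n=\val(gv)-\gamma$ from then on. By the definitions of tightness and of $\gamma$, the process $Y_n$ is a bounded martingale. Let $Y$ be its limit. If a switch occurs, the conditional expectation of $f$ just after it is at least $Y$.

It remains to treat the plays without a switch. Regard a switch as ending the current phase without a deviation, and give the process $e^{\lambda\overline D(H_n)}$ the value $e^\lambda$ when this happens. At date $n$ this process decreases by at most $\epsilon_ne^\lambda$ in conditional expectation. Since $\sum_n\epsilon_n=\rho/2$, inequality~\eqref{eq:rho} holds with $\rho/2$ in place of $\rho$. Almost every play without a switch has finitely many exits, because $Y_n$ converges. As before it has a last phase, and satisfies $f\geq Y$. Altogether $\EE[f]\geq\EE[Y]=\val(H_0)$.
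\end{proof}

\subsection{Construction of a game without optimal strategies}\label{sec:counter}

We now turn any failure of Definition~\ref{def:stable} into a game.

\begin{lem}\label{lem:counter}
If a form $F$ is not stable, then some game built on $\{F\}$ with a prefix-independent winning condition has no subgame-perfect strategy for Max. If $F$ is not weakly stable, then some such game has no optimal strategy for Max.
\end{lem}

\begin{proof}
Let $F=(A,B,O,p)$ fail the condition at $u$. Let $B'=B$ in the first case, and let $B'$ be the set of actions tight for $u$ in the second. After an affine change, $\val_F(u)=\half$ and $\|u-\half\|\leq\frac14$. As $u$ is not constant, we can set
\[
S=\{o\in O\mid u(o)=\half\},\qquad d=\min_{o\notin S}|u(o)-\half|>0\enspace.
\]

For $k\geq2$, let $u'_k$ witness the failure for $\lambda=4^k$, and let $w_k=u'_k-\val_F(u'_k)$. Then
\begin{equation}\label{eq:wk}
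\val_F(w_k)=0,\qquad\|w_k-(u-\half)\|\leq2\cdot4^{-k}\leq2^{-k},\qquad\|w_k\|\leq\half\enspace.
\end{equation}
Every $x\in\Opt_F(u)$ satisfies $\min_{b\in B'}\EE_{x,b}[e^{4^kw_k}]<1$. By compactness and the minimax theorem, there are $y_k\in\Delta(B')$ and $\theta_k<1$ such that
\begin{equation}\label{eq:yk}
\EE_{x,y_k}\bigl[e^{4^kw_k}\bigr]\leq\theta_k\qquad\text{for all }x\in\Opt_F(u)\enspace.
\end{equation}

\smallskip\noindent\textbf{The game.}
The vertices are the outcomes in $O$ and five new vertices $m,s,q,\top,\bot$.
\begin{itemize}
\item At $m$, Min chooses the next vertex among $m$, $s$ and $q$.
\item At $s$, the form $F$ is played.
\item From $o\in S$, the play returns to $m$.
\item From $o\in O\setminus S$, it moves to $\top$ with probability $u(o)$ and to $\bot$ otherwise.
\item From $q$, it moves to $\top$ or $\bot$ with equal probabilities.
\item The vertices $\top$ and $\bot$ are absorbing.
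\end{itemize}
A play from $m$ begins with a finite or infinite sequence of \emph{rounds}, which are words $m^kso$ with $k\geq1$. We call $k$ the \emph{label} of the round. Min chooses it, and Max knows it when he plays at $s$. An \emph{attack} with label $k\geq2$ is a word
\[
m^kso_1\ m^kso_2\cdots m^kso_n\qquad(o_1,\dots,o_n\in S)
\]
whose sums $z_j=w_k(o_1)+\dots+w_k(o_j)$ satisfy $-1<z_j<2^{-k}$ for $j<n$, and $z_n\leq-1$.

Min wins if some suffix of the sequence of vertices is $\bot^\omega$, or is an infinite concatenation of attacks with strictly increasing labels. Max wins otherwise. This condition is prefix-independent. No attack is a proper prefix of another, so these concatenations form a $G_\delta$ set and the condition is Borel.

\smallskip\noindent\textbf{The value of $m$ is $\half$.}
It is at most $\half$ because Min can move to $q$. For the converse fix $K\geq2$. Max starts a \emph{defence} at every round whose label $k$ is at least $K$ and exceeds all earlier labels. During the defence he plays in $\Opt_F(w_k)$ and adds up the numbers $w_k(o)$. The defence stops when this sum leaves $(-1,2^{-k})$, when an outcome lies outside $S$, or when Min does anything other than start another round with label $k$. In all rounds outside defences, Max plays in $\Opt_F(u)$. There is at most one defence for each label.

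Fix a strategy of Min, and condition on the history at the start of a defence with label $k$. Since $\val_F(w_k)=0$, the sum is a bounded submartingale. Its final value, or its limit, is a random variable $Z$ with $\EE[Z]\geq0$. By~\eqref{eq:wk},
\begin{equation}\label{eq:Z}
Z\leq1\qquad\text{and}\qquad Z\leq\Gamma+2^{1-k}\enspace,
\end{equation}
where $\Gamma$ is the sum of $u(o)-\half$ over the rounds of the defence. Only a last round can contribute to $\Gamma$.

The first inequality gives $\PP(Z\leq-1)\leq\half$. So the event that there are infinitely many defences, and that all but finitely many end with $Z\leq-1$, has probability $0$. This event contains every play that ends with a concatenation of attacks with increasing labels, since from some date on the defences of such a play are exactly these attacks. Therefore Max wins almost every play that avoids $q$ and $O\setminus S$.

The second inequality gives $\EE[\Gamma]\geq-2^{1-k}$. In a round outside defences, $u(o)-\half$ has nonnegative conditional expectation. At most one round of a play has $u(o)\neq\half$, so these expectations can be summed, and Max wins with probability at least
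\[
\half+\EE\Bigl[\sum_{\text{rounds}}\bigl(u(o)-\half\bigr)\Bigr]\geq\half-\sum_{k\geq K}2^{1-k}\enspace.
\]
Letting $K\to\infty$ gives $\val(m)=\half$. Hence $\val(o)=u(o)$ for all $o\in O$, and $\val(s)=\half$. By prefix-independence, the value of a history is that of its last vertex.

\smallskip\noindent\textbf{Max cannot secure $\half$ by playing in $\Opt_F(u)$.}
Choose $K\geq2$ such that
\begin{equation}\label{eq:K}
2^{-K}\leq\frac d2\qquad\text{and}\qquad\sum_{k\geq K}\Bigl(e^{-2^k}+\frac{16}{4^kd^2}\Bigr)<d\enspace.
\end{equation}
We define a strategy $\tau$ that proceeds in stages $k=K,K+1,\dots$ In stage $k$, Min plays rounds with label $k$, uses $y_k$ at $s$, and adds up the numbers $w_k(o)$. An outcome outside $S$ ends the stage and leads to absorption. After an outcome in $S$, she starts stage $k+1$ if the sum is at most $-1$, and moves to $q$ if it is at least $2^{-k}$.

Call $\sigma$ \emph{careful} if it plays in $\Opt_F(u)$ at every history that ends at $s$ and has positive probability under $\PP_m^{\sigma,\tau}$. Let $\sigma$ be careful, and condition on the history at the start of stage $k$. Write $\lambda=4^k$, and let $z_j$ be the sum after $j$ rounds.

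By~\eqref{eq:yk}, the process $\theta_k^{-j}e^{\lambda z_j}$, stopped at the end of the stage, is a nonnegative supermartingale. So the stage lasts more than $j$ rounds with probability at most $e^\lambda\theta_k^j$, and it ends almost surely. Also, the sum reaches $2^{-k}$ with probability at most $e^{-2^k}$.

Next let $\pi$ be the conditional probability that a given round has an outcome with $u(o)>\half$. Such outcomes satisfy $w_k(o)\geq d/2$. Since $e^t\geq1+t+\frac12\max\{t,0\}^2$ for all real $t$, inequality~\eqref{eq:yk} gives
\[
\EE_{x,y_k}[w_k]\leq-\frac{\lambda d^2}{8}\,\pi\enspace,
\]
where $x$ is the mixed action of Max in that round. We add this inequality over the rounds of the stage. As $z_j\geq-2$ throughout, the stage ends with such an outcome with probability at most $16/(\lambda d^2)$.

By~\eqref{eq:K}, outside an event of probability less than $d$, one of two things happens. Either some outcome has $u(o)\leq\half-d$, or every stage is an attack and Min wins. Hence a careful strategy wins against $\tau$ with probability less than $(\half-d)+d=\half$.

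\smallskip\noindent\textbf{End of the proof.}
If $\sigma$ plays outside $\Opt_F(u)$ at a history $g$ ending at $s$, then Min can hold it strictly below $\half$ from $g$. To do so she picks $b$ with $\EE_{\sigma(g),b}[u]<\half$ and continues almost optimally. So a subgame-perfect strategy would be careful and would secure $\half$ from $m$, which is impossible.

Now let $B'$ be the set of tight actions, and suppose that $\sigma$ is optimal. Then $\sigma$ is not careful. Let $g$ be a history that witnesses this, with the least possible date $n$. Before date $n$, Max plays in $\Opt_F(u)$ and Min plays tight actions at $s$, while all successors of $m$ have value $\half$. Hence $\EE_m^{\sigma,\tau}[\val(H_n)]=\half$. Let Min follow $\tau$ before date $n$. From $g$ she then holds $\sigma$ to a fixed amount strictly below $\val(g)$. From every other history of date $n$ she holds it to the value plus $\epsilon$. Since $g$ has positive probability, Max wins with probability less than $\half$ when $\epsilon$ is small, a contradiction.
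\end{proof}

\subsection{Stable forms}\label{sec:forms}

We show that stability is strictly weaker than the condition of~\cite{Bor23}, that it is strictly stronger than weak stability, and that both properties are decidable.

Let $c=\val_F(u)$. We say that $x\in\Opt_F(u)$ \emph{escapes} against $b$ if the pair $(x,b)$ gives positive probability to an outcome where $u\neq c$. Since $\EE_{x,b}[u]\geq c$, some outcome $o$ with $u(o)>c$ then has probability $\pi>0$. For $\|u'-u\|\leq1/\lambda$ we get
\[
\EE_{x,b}\bigl[e^{\lambda(u'-\val_F(u'))}\bigr]\geq\pi e^{\lambda(u(o)-c)-2}\enspace.
\]
So a fixed escaping pair satisfies~\eqref{eq:stable} for all these $u'$ once $\lambda$ is large.

A form is \emph{finitely maximizable}~\cite{Bor23} if some finite set $X\subseteq\Delta(A)$ meets $\Opt_F(u)$ for every $u$.

\begin{lem}\label{lem:examples}
A finitely maximizable form is stable, and $x$ in Definition~\ref{def:stable} can be chosen in $X$. A form whose distributions $p(\cdot|a,b)$ all have full support is stable, but need not be finitely maximizable.
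\end{lem}

\begin{proof}
By continuity, the finitely many elements of $X\setminus\Opt_F(u)$ are not optimal for any $u'$ near $u$. So every $x\in X\cap\Opt_F(u')$ belongs to $\Opt_F(u)$, and it satisfies~\eqref{eq:stable}.

If all supports are full and $u$ is not constant, any $x\in\Opt_F(u)$ escapes against every action. For the last assertion take three outcomes and the form
\[
\begin{pmatrix}
(\frac12,\frac14,\frac14)&(\frac14,\frac14,\frac12)\\[2pt]
(\frac14,\frac14,\frac12)&(\frac14,\frac12,\frac14)
\end{pmatrix}\enspace.
\]
For $0<t<1$, the only optimal mixed action for $u=(t,1-t,0)$ is $(1-t,t)$.
\end{proof}

\begin{lem}\label{lem:separate}
Some weakly stable form is not stable.
\end{lem}

\begin{proof}
The outcomes are $\alpha,\beta,1,2$. For $i\in\{1,2\}$, the distribution $Q_i$ gives probability $\frac25$ to $i$ and $\frac15$ to each other outcome. Let $P=\half(Q_1+Q_2)$. Max picks a row and an index $i$, Min picks a column and an index $j$, and the outcome is drawn according to the table
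\[
\begin{array}{c|ccc}
&b_1&b_2&b_3\\\hline
a_1&\alpha&\beta&P\\
a_2&\beta&Q_i&P\\
a_3&\alpha&Q_i&Q_j
\end{array}
\]
Column $b_1$ shows that $\val_F(u')\leq\max\{u'(\alpha),u'(\beta)\}$ for all $u'$.

Let $u=(0,0,1,-1)$. Its value is $0$, and optimal mixed actions avoid row $a_3$. Let $u'=(0,-\epsilon,1+5\epsilon,-1+5\epsilon)$ with $\epsilon>0$ small. Playing $a_3$ with $i=1$ with probability $5\epsilon$, and $a_1$ otherwise, shows that $\val_F(u')=0$. If $x\in\Opt_F(u)$ satisfies~\eqref{eq:stable} against $b_1$, then $x$ also avoids $a_2$, and so it fails~\eqref{eq:stable} against $b_2$. Hence the form is not stable.

For weak stability, let $u$ be nonconstant with value $c$, let $\lambda$ be large, and let $\|u'-u\|\leq1/\lambda$. An optimal mixed action escapes whenever an entry $P$, $Q_1$ or $Q_2$ has positive probability. For each $u$ we will use only finitely many mixed actions.

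Suppose $u(\beta)<c$, and fix $x\in\Opt_F(u)$. It is not concentrated on row $a_1$, so it escapes against $b_2$ and $b_3$. Against $b_1$ it either escapes, or yields $\alpha$ surely with $u(\alpha)=c$. In the latter case $u'(\alpha)\geq\val_F(u')$, and~\eqref{eq:stable} holds too.

Suppose $u(\beta)\geq c$. Let Max always use an index $i$ that maximizes the mean of $u$ under $Q_i$, and call this mean $H$. Column $b_3$ shows that the mean of $u$ under $P$ lies in $[c,H]$. Thus $a_2$ is optimal. It satisfies~\eqref{eq:stable} against all columns if $u(\beta)>c$ or $u'(\beta)\geq u'(\alpha)$. Otherwise $u(\alpha)\geq u(\beta)=c$ and $u'(\alpha)\geq\val_F(u')$, and three cases remain.
\begin{itemize}
\item If $u(\alpha)>c$, the even mixture of $a_1$ and $a_2$ is optimal and always escapes.
\item If $u(\alpha)=c=H$, then $a_3$ is optimal. It yields $\alpha$ against $b_1$ and escapes against the other columns.
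\item If $u(\alpha)=c<H$, then $a_1$ is optimal. It yields $\alpha$ against $b_1$ and escapes against $b_3$. Column $b_2$ is not tight, because $a_2$ gets $H$ against it.\qedhere
\end{itemize}
\end{proof}

\begin{lem}\label{lem:decide}
Definition~\ref{def:stable} defines the same two properties if~\eqref{eq:stable} is replaced by
\begin{equation}\label{eq:quadratic}
\EE_{x,b}\bigl[w+\lambda w^2\bigr]\geq0,\qquad\text{where }w=u'-\val_F(u')\enspace.
\end{equation}
Consequently, stability and weak stability are decidable for forms with rational probabilities.
\end{lem}

\begin{proof}
Suppose that $\lambda$ is suitable for~\eqref{eq:stable}. The valuations $w$ concerned are uniformly bounded, so $e^{\lambda w}\leq1+\lambda w+Cw^2$ for some constant $C$. Then $\max\{\lambda,C/\lambda\}$ is suitable for~\eqref{eq:quadratic}.

Conversely, suppose that $\mu$ is suitable for~\eqref{eq:quadratic}. We may assume that $u$ is not constant. Let $c=\val_F(u)$, and let $d$ be the least nonzero value of $|u-c|$. Take $\lambda\geq\max\{1,4\mu\}$ and $\|u'-u\|\leq1/\lambda$, and set
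\[
\phi=e^{\lambda w}-1-\lambda(w+\mu w^2)\enspace.
\]
It is enough to show that, for $\lambda$ large, $\EE_{x,b}[\phi]\geq0$ for all $x\in\Opt_F(u)$ and all $b$. Where $u=c$ we have $|\lambda w|\leq2$, so $e^{\lambda w}\geq(1+\lambda w/2)^2$ and $\phi\geq0$. For a constant $C$ independent of $\lambda$ and $u'$, we have $\phi\geq-C\lambda$ where $u<c$, and $\phi\geq e^{\lambda d-2}-C\lambda$ where $u>c$. Since $\EE_{x,b}[u]\geq c$, the probability of $\{u<c\}$ is at most $\kappa=\|u-c\|/d$ times that of $\{u>c\}$. So it suffices that $e^{\lambda d-2}\geq(1+\kappa)C\lambda$.

With~\eqref{eq:quadratic}, both properties are first-order sentences over the ordered field of reals, whose theory is decidable~\cite{Tar51}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:main} and Corollary~\ref{cor:perfect}}

A perfect-information form is finitely maximizable, with $X$ the set of pure actions, so it is stable by Lemma~\ref{lem:examples}. By Lemma~\ref{lem:periodic}, a game with a tail-measurable payoff has finitely many values. The conditions of the theorem are therefore sufficient, by Lemma~\ref{lem:weak} for~(1) and Lemma~\ref{lem:stable} for~(2).

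They are necessary even for prefix-independent payoffs. For the conditions on $\FF$, apply Lemma~\ref{lem:counter} and replace the payoffs $0<1$ by two elements $r<r'$ of $R$. For the condition on $R$, suppose that $R$ contains $r_1<r_2<\cdots$. Let Max move freely between two vertices $v$ and $v'$. Pay him $r_k$ if the play has the suffix $(v^kv')^\omega$, and $r_1$ if it has no suffix of this kind. The value is $\sup_kr_k$, and every play pays strictly less, so no strategy is optimal. This proves the theorem.

In a perfect-information game, Lemma~\ref{lem:examples} allows us to choose every $\sigma(g)$ pure in the proof of Lemma~\ref{lem:stable}. Exchanging the players and complementing the winning condition gives the strategy of Min. This proves the corollary.\qed

\section*{Conclusion}

Weak stability and stability are exactly what the local interactions must satisfy for optimal and subgame-perfect strategies to be guaranteed, and the answer is the same for prefix-independent and for tail-measurable payoffs.

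Tail-measurability cannot be relaxed to invariance under finite permutations of the play, even with one player. Let Max stay at a vertex $v$ as long as he likes, after which the play spends a geometrically distributed time at a vertex $v'$ and is then absorbed. He wins if $v$ occurs finitely often, and more often than $v'$. The value is $1$ and no strategy attains it.

Theorem~\ref{theo:main} concerns all the games built on given forms. We leave open the characterization of the individual arenas on which every tail-measurable winning condition admits an optimal strategy.

\end{document}
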